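\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage{parskip}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sca}[1]{\langle #1\rangle}

\title{Realization spaces of ball polyhedra\\ and Reuleaux polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent
\textbf{Abstract.}
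Ball polyhedra are intersections of finitely many unit balls in $\R^3$.
Among them, Reuleaux polyhedra correspond to the sets of $n$ points with the largest possible number of diameters.
We prove the full analogue of Steinitz's theorem for both classes.
Every 2-connected map with $e$ edges and all degrees at least three is the skeleton of a ball polyhedron, and its realization space is homeomorphic to $\R^e$.
The realization space of every Reuleaux polyhedron with $n$ vertices is homeomorphic to $\R^{n-4}$.
The proof treats vertices and centers as a single binet, and moves this binet across 3-cubes and 4-cubes.

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Steinitz's theorem on convex polyhedra has two parts \cite{SR34,RG96}.
The first says that every 3-connected planar graph is the skeleton of a convex polyhedron.
The second says that the polyhedra with a given skeleton form an open cell modulo isometries, so that any two of them can be deformed into each other.
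In contrast, realization spaces of 4-dimensional polytopes can have the homotopy type of any finite complex \cite{RG96}.

Replacing half-spaces by unit balls leads to \emph{ball polyhedra}.
Bezdek, L\'angi, Nasz\'odi and Papez asked for an analogue of Steinitz's theorem in this setting \cite{BLNP07}.
The self-dual case of \emph{Reuleaux polyhedra} has received particular attention.
These describe the extremal sets in V\'azsonyi's problem on the number of diameters \cite{KMP10}, and they give rise to a dense family of bodies of constant width \cite{MR17,Hyn24}.
The existence part of the theorem is known for 3-connected simple graphs \cite{ALN22} and, by recent work of Dam\'asdi, for Reuleaux polyhedra \cite{Dam26b}.
To our knowledge, even the connectedness of the realization spaces was unknown in both cases.
We prove both parts of the theorem for all ball polyhedra and for all Reuleaux polyhedra.

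We borrow the language of binets and cube completions from the work of Affolter and Techter on the consistency of principal binets \cite{AT26}.
A \emph{binet} assigns points to both the vertices and the faces of a cell complex \cite{AT25}; see also \cite{Del23}.
For principal binets, a M\"obius lift turns the metric constraint into polarity of incident points, and the lifted net is propagated by completing one cube at a time.
We apply an analogous cube move to the binet formed by the vertices and the centers of a ball polyhedron.
The additional task is to control the inequalities between points that are not incident.

\subsection*{Results and context}

A \emph{map} is a connected graph embedded in the sphere $\Sp$, possibly with parallel edges.
We call it \emph{2-connected} if it has no loop and no cut vertex.
A \emph{$d$-cell} is a space homeomorphic to $\R^d$.
All realizations are labeled and are considered modulo isometries of $\R^3$, reflections included.

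\begin{definition}
A \emph{ball polyhedron} is an intersection $B\subset\R^3$ of finitely many, and at least three, closed unit balls, such that $B$ has interior points and no ball is redundant.
Its \emph{faces} are its intersections with the bounding spheres.
Its \emph{vertices} are the points on at least three faces, and its \emph{edges} are the arcs of points on exactly two faces.
The resulting map on $\partial B$ is the \emph{skeleton} of $B$.
\end{definition}

The skeleton is 2-connected and its degrees are at least three, but it need not be simple or 3-connected \cite{BLNP07,KMP10}.
Almohammad, L\'angi and Nasz\'odi realized all 3-connected simple planar graphs \cite{ALN22}.
We show that the necessary conditions are sufficient, and we determine the space of solutions.

\begin{theorem}\label{th:ball}
Let $G$ be a 2-connected map with $e$ edges and all degrees at least three.
The ball polyhedra with skeleton $G$ form an $e$-cell.
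\end{theorem}

In a set $X\subset\R^3$ of $n\ge4$ points with diameter one, at most $2n-2$ pairs have distance one.
This was conjectured by V\'azsonyi and proved by Gr\"unbaum, Heppes and Straszewicz; see \cite{KMP10,Swa08}.
If equality holds, the intersection of the unit balls centered at $X$ is a \emph{Reuleaux polyhedron}.
Kupitz, Martini and Perles showed that its vertex set is $X$, where points of $X$ on an edge count as vertices of degree two \cite{KMP10}.
They also showed that its skeleton is \emph{strongly self-dual}.
This means that the correspondence $\tau$ between a vertex and the face centered at it is a duality induced by a fixed-point-free involution of the sphere.
Dam\'asdi proved that every strongly self-dual 2-connected map occurs \cite{Dam26b}, confirming conjectures from \cite{KMP10,MPRR20}.
The next theorem strengthens his result, and our proof does not use it.

\begin{theorem}\label{th:reuleaux}
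Let $(G,\tau)$ be a strongly self-dual 2-connected map with $n\ge4$ vertices.
The Reuleaux polyhedra with skeleton $(G,\tau)$ form an $(n-4)$-cell.
\end{theorem}

The method also covers sets with fewer diameters.
A \emph{diameter realization} of a graph $H$ is an injective map of its vertices to $\R^3$ in which adjacent vertices have distance one and all other distances are smaller.
Swanepoel showed that such a realization yields an embedding of $H$ in $\RP^2$ \cite{Swa08}.
It is a \emph{parity embedding}, that is, the non-contractible cycles are exactly the odd ones.
The existence of diameter realizations is studied in \cite{Dam26b}; our contribution is their topology.

\begin{theorem}\label{th:diameter}
Let $H$ be a simple graph with $n$ vertices and $m$ edges whose bipartite double cover is 2-connected and not a cycle.
The components of the space of diameter realizations of $H$ are in bijection with the parity embeddings of $H$, up to homeomorphisms of $\RP^2$.
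Each component is a $(3n-m-6)$-cell.
\end{theorem}

All three theorems are cases of one statement about binets.

\begin{definition}\label{def:binet}
Let $V,F$ be disjoint non-empty finite sets.
A \emph{unit binet} is a map $b:V\cup F\to\R^3$ such that
\begin{enumerate}[noitemsep]
\item $b$ is injective on $V$ and injective on $F$,
\item $|b(v)-b(f)|\le1$ for all $v\in V$ and $f\in F$,
\item every element of $V\cup F$ is incident to at least two others, where $v$ and $f$ are called \emph{incident} if $|b(v)-b(f)|=1$.
\end{enumerate}
\end{definition}

The incidence graph of a unit binet has a natural embedding in $\Sp$, which we call its \emph{Gauss drawing} (Section~\ref{sec:gauss}).
We identify embeddings that differ by a homeomorphism of $\Sp$.

\begin{definition}\label{def:type}
A \emph{type} is a simple 2-connected bipartite graph $\Gamma$ with color classes $V,F$, which is embedded in $\Sp$ and is not a cycle.
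A \emph{realization} of $\Gamma$ is a unit binet with Gauss drawing $\Gamma$.

A \emph{symmetric type} comes in addition with an involution $\tau$ of $\Gamma$ that exchanges $V$ and $F$ and is induced by the antipodal map.
Its realizations are required to satisfy $b\circ\tau=b$.
\end{definition}

Below, the word ``type'' covers both cases.
We write $\cR(\Gamma)$ for the space of realizations modulo isometries, and we set
\begin{equation}
\delta(\Gamma)\coloneqq 3N-M-6.
\end{equation}
Here $N$ and $M$ are the numbers of vertices and edges of $\Gamma$, or of their $\tau$-orbits in the symmetric case.

\begin{theorem}\label{th:main}
For every type $\Gamma$, the space $\cR(\Gamma)$ is a $\delta(\Gamma)$-cell.
\end{theorem}

In Section~\ref{sec:binets} we describe where a point can be added to a unit binet.
In Section~\ref{sec:threecube} we deduce that a flip across a 3-cube is a homeomorphism of realization spaces.
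These flips play the role of Steinitz's $\Delta$--$Y$ moves.
Without symmetry, flips and deletions of vertices of degree two reduce every quadrangulation to a trivial one.
With symmetry we are dealing with non-bipartite quadrangulations of $\RP^2$, as in \cite{Dam26a}, and this reduction stops at the infinite family of pseudoline arrangements.
We get past these in Section~\ref{sec:fourcube}, by showing that the fillings of an octagon in a 4-cube form an interval.
Theorem~\ref{th:main} is proved in Section~\ref{sec:reduction}, and the other three theorems in Section~\ref{sec:polyhedra}.

\section{Unit binets}\label{sec:binets}

\subsection{M\"obius lift and Gauss drawing}\label{sec:gauss}

Extend $\R^3$ orthogonally to $\R^{4,1}$ by two null vectors with $\sca{e_0,e_\infty}=-\frac12$.
The sphere with center $x$ and radius $1/\sqrt2$ is represented by $\hat x=x+e_0+(|x|^2-\frac12)e_\infty$, and
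\begin{equation}
[x,y]\coloneqq2\sca{\hat x,\hat y}=1-|x-y|^2.
\end{equation}
Thus the lift of a unit binet pairs $V$ with $F$ non-negatively, and incidence means polarity with respect to the M\"obius quadric.
In particular, the diagonals of every 4-cycle are orthogonal, as for the binets in \cite{AT26}.
The planarity of faces required there is replaced by the congruence of all spheres.

For unit vectors $n_i$ and $n=\sum\lambda_in_i$, $\Lambda=\sum\lambda_i$, expanding gives
\begin{equation}\label{eq:linear}
\sum_i\lambda_i\,[x+n_i,y]=2\sca{y-x,n}-\Lambda|y-x|^2.
\end{equation}

Fix a unit binet $b$.
Let $S(x)$ be the unit sphere centered at $x$, and let $B$ be the intersection of the unit balls centered at $b(F)$.
Then $b(V)\subset B$.
The next two lemmas are due to Swanepoel in the symmetric case \cite{Swa08}.

\begin{lemma}\label{lem:convex}
Let $f\in F$, and let $n_1,\dots,n_k$ be distinct unit vectors with $k\ge2$ and $b(f)+n_i\in B$.
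Let $n=\sum\lambda_in_i$ with all $\lambda_i>0$.
Then $n\ne0$.
If $|n|=1$, then $b(f)+n$ has distance less than one from $b(f')$ for all $f'\in F\setminus\{f\}$.
\end{lemma}
\begin{proof}
Note that $|F|\ge2$.
Put $x=b(f)$ and $y=b(f')$ in \eqref{eq:linear}.
The left side is non-negative, so $n\neq0$.
If $|n|=1$, then $\Lambda>1$, and \eqref{eq:linear} gives $[x+n,y]\ge(\Lambda-1)|y-x|^2>0$.
\end{proof}

To an incident pair $v\in V$, $f\in F$ we assign the unit vector $n(v,f)=b(v)-b(f)$.
For $d\in V\cup F$, let $P(d)\subset\Sp$ be the spherical convex hull of the vectors assigned to the edges at $d$.
Exchanging $V$ and $F$ replaces all these sets by their negatives.

Since $B$ is strictly convex, for each $n\in\Sp$ the function $\sca{\cdot,n}$ has a unique maximum point $g(n)$ on $B$.
We have
\begin{equation}\label{eq:support}
g(n)=b(v)\quad\text{for } n\in P(v),\qquad\qquad g(n)=b(f)+n\quad\text{for } n\in P(f).
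\end{equation}
Indeed, in the first case $n$ is a non-negative combination of outer normals of $B$ at $b(v)$.
In the second case $b(f)+n$ is the maximum point on the ball around $b(f)$, and it lies in $B$ by Lemma~\ref{lem:convex}.

\begin{lemma}\label{lem:polygons}\
\begin{enumerate}
\item $P(d)$ is a convex polygon in an open hemisphere, and every vector assigned to an edge at $d$ is an extreme point of it. If $d$ has degree two, then $P(d)$ is a segment.
\item If $v,f$ are incident, then $P(v)\cap P(f)=\{n(v,f)\}$. All other pairs of polygons are disjoint.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i) we may assume $d=f\in F$.
By Lemma~\ref{lem:convex}, no positive combination of vectors at $f$ vanishes, so they lie in an open hemisphere.
If $n(v,f)$ were not extreme, the same lemma would leave $f$ as the only neighbor of $v$.
Part (ii) follows from \eqref{eq:support} and the injectivity of $b$ on $V$ and on $F$.
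\end{proof}

Join a point in the relative interior of each polygon to its extreme points.
This embeds the incidence graph in $\Sp$ and defines the \emph{Gauss drawing}.
Its faces correspond to the components of the complement of the polygons.
We use two properties of this drawing throughout.

First, suppose that we delete elements and that all degrees remain at least two.
Then the remaining polygons can only shrink, and the new drawing is the corresponding part of the old one.
Second, any three vectors at $d$ are linearly independent, and the signs of their determinants give the cyclic order at $d$.
Hence the cyclic orders, which determine the embedding of a connected graph, are stable under small perturbations.

\subsection{Smoothness and symmetry}

\begin{lemma}\label{lem:manifold}
At a realization of a type $\Gamma$, the $M$ incidence equations $[b(v),b(f)]=0$ in $3N$ variables have independent differentials.
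The space $\cR(\Gamma)$ is a semialgebraic manifold of dimension $\delta(\Gamma)$, if it is not empty.
\end{lemma}
\begin{proof}
A dependence assigns numbers $\omega_e$ to the edges, not all zero, such that $\sum_{e\ni d}\omega_e\,n(e)=0$ for all $d$.
In the symmetric case we give both edges of an orbit the same number.
The edges with $\omega_e\ne0$ form a simple bipartite planar graph, which has a vertex of degree one, two or three.
The vectors at this vertex are independent, a contradiction.

All other conditions on a realization are open, so the realizations form a manifold of dimension $3N-M$.
Some vertex of $\Gamma$ has degree at least three.
Therefore the points affinely span $\R^3$, and the isometry group acts freely and properly.
The mutual distances embed the quotient as a semialgebraic set.
\end{proof}

\begin{remark}\label{rem:symmetric}
In a symmetric type, $d$ is not adjacent to $\tau d$, and no face $\varphi$ equals $\tau\varphi$, since the antipodal map has no fixed point.
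Whenever we modify a symmetric type inside $\varphi$, we make the mirrored modification inside $\tau\varphi$.

This imposes no new condition in the constructions below.
A symmetric realization satisfies $P(\tau d)=-P(d)$.
Suppose that we extend it to a unit binet by one element, or by two incident elements, drawn in $\varphi$.
Add the same points once more with the opposite colors.
A point has distance zero from its copy, and two incident points are distinct.
So the result is a symmetric unit binet, in which the copies are drawn in $\tau\varphi$.
Deleting the copies reverses this step.
It therefore suffices to describe extensions inside $\varphi$.
\end{remark}

\subsection{The arc of a corner}

Let $b$ be a realization of $\Gamma$.
From now on we often write $d$ for the point $b(d)$.
A \emph{corner} of a face $\varphi$ is a triple $(a,u,c)$ of consecutive vertices of $\varphi$.
We assume $u\in V$; otherwise we exchange $V$ and $F$.

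The face $\varphi$ borders $P(u)$ along the side from $u-a$ to $u-c$.
Let $t$ be the unit vector that is orthogonal to $u-a$ and $u-c$ and points from this side towards $\varphi$.
Then $t$ is tangent at $u$ to the circle $C=S(a)\cap S(c)$, and
\begin{equation}\label{eq:direction}
\sca{t,u-f}<0\qquad\text{for every neighbor } f\ne a,c \text{ of } u.
\end{equation}

\begin{definition}
The \emph{arc} of the corner is the longest open arc $A\subset C$ that starts at $u$ in direction $t$, avoids $b(V)$, and consists of points at distance less than one from all points of $b(F\setminus\{a,c\})$.
We denote its other end point by $z$.
\end{definition}

The arc is not empty by \eqref{eq:direction}.
Its end point $z\in B$ belongs to $b(V)$ or has distance one from a third point of $b(F)$.

\begin{lemma}\label{lem:arc}\
\begin{enumerate}
\item We have $z\ne u$. Moreover, $z\in b(V)$ if and only if $\varphi$ is a quadrilateral, and in this case $\varphi=(u,a,z,c)$.
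\item Let $y\notin b(V)$. Adding $y$ to $V$ gives a unit binet with a face $(u,a,y,c)$ inside $\varphi$ if and only if $y\in A\cup\{z\}$. The new element has degree two exactly for $y\in A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose coordinates with $c-a=(0,0,2h)$, where $0<h<1$.
The circles $C-a$ and $C-c$ are the latitudes of $\Sp$ at heights $h$ and $-h$.
They bound two disjoint closed convex caps $K_a$ and $K_c$.
All neighbors of $a$ lie in the ball around $c$, so $P(a)\subset K_a$.
Likewise $P(c)\subset K_c$.

The geodesic from $u-a$ to $z-a$ cuts the interior of $K_a$ into two open parts.
Let $L_a$ be the part that borders $A-a$; if $z=u$, let $L_a$ be the whole interior.
Define $L_c$ in the same way.
Let $\Sigma$ be the union of the closed meridian segments from $y-a$ to $y-c$ for $y\in A$.
Then
\begin{equation}\label{eq:omega}
\Omega\coloneqq L_a\cup\Sigma\cup L_c
\end{equation}
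is open and connected, and it borders $P(u)$ in direction $t$.

On the segment belonging to $y\in A$ we have $g=y$.
Each $n\in L_a$ is a positive combination of two points of $A-a$.
By Lemma~\ref{lem:convex} we get $g(n)=a+n$, and this point lies on no sphere $S(f)$ with $f\in F\setminus\{a\}$.
The analogous statement holds on $L_c$.
In all cases $g(n)\notin b(V)$.
By \eqref{eq:support}, the set $\Omega$ meets no polygon, except possibly $P(a)$ and $P(c)$.

The extreme points of $P(a)$ belong to polygons $P(v)$, so they lie in $K_a\setminus\Omega$.
If $z=u$, this set is a single point, whereas $a$ has degree at least two.
Thus $z\neq u$.
The set $K_a\setminus\Omega$ is convex, so $P(a)$ avoids $\Omega$, and so does $P(c)$.
If $z\in b(V)$, the boundary of $\Omega$ consists of four segments in $P(u),P(a),P(z),P(c)$.
Then $\Omega$ is a component of the complement of the polygons.
We have proved
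\begin{equation}\label{eq:quad}
z\in b(V)\quad\Longrightarrow\quad\varphi=(u,a,z,c).
\end{equation}

Now add a point $y\in A\cup\{z\}$ with $y\notin b(V)$.
In the new binet, the arc from $u$ in direction $t$ ends at $y$.
By \eqref{eq:quad}, there is a face $(u,a,y,c)$ inside $\varphi$.
In particular, all neighbors of $y$ lie on $\varphi$.
If $z\notin b(V)$, we may take $y=z$, which has at least three neighbors, so $\varphi$ is not a quadrilateral.
This proves (i) and the ``if'' part of (ii).
The ``only if'' part follows by applying (i) to the extended binet.
The statement on the degree holds by the definition of $A$.
\end{proof}

\begin{proposition}\label{prop:two}
Let $\Gamma'$ arise from a type $\Gamma$ by inserting into a quadrilateral face $(u,a,z,c)$ a vertex adjacent to $a$ and $c$.
Then $\cR(\Gamma')\cong\cR(\Gamma)\times\R$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:arc}, the new point is an arbitrary point of the open arc from $u$ to $z$.
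This arc depends continuously on the realization, and we parametrize it by $(0,1)$ proportionally to arc length.
\end{proof}

\section{Completing faces}\label{sec:threecube}

\subsection{Flips across a 3-cube}

Let $\varphi$ be a face of a type $\Gamma$ with $2k\ge6$ vertices, and fix a corner $(a,u,c)$ of $\varphi$.
Let $J$ be the set of the $k-2$ vertices of $\varphi$ that have the color of $a$ and differ from $a,c$.
For $\emptyset\ne U\subset J$, let $\Gamma_U$ be the type obtained by inserting into $\varphi$ a vertex $z$ with neighbors $\{a,c\}\cup U$.
Then
\begin{equation}\label{eq:dimU}
\delta(\Gamma_U)=\delta(\Gamma)+1-|U|.
\end{equation}
Let $Z$ be the union of the spaces $\cR(\Gamma_U)$, inside the space of configurations $(b,z)$ modulo isometries.
For $j\in J$ consider the function $q_j=[z,j]$.

\begin{proposition}\label{prop:tiles}\
\begin{enumerate}
\item Near a point of $\cR(\Gamma_U)$, the space $Z$ is homeomorphic to a neighborhood of the origin in
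\begin{equation}\label{eq:chart}
\R^{\delta(\Gamma_U)}\times\Big\{q\in\R^U \;\Big|\; \min_{j\in U}q_j=0\Big\},
\end{equation}
with the functions $q_j$ as coordinates of the second factor.
\item Deleting $z$ is a homeomorphism $Z\to\cR(\Gamma)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider the nearby configurations that satisfy the incidence equations of $\Gamma$ and of the edges $za,zc$.
By Lemma~\ref{lem:manifold} for $\Gamma_U$, they form a manifold on which $(q_j)_{j\in U}$ is a submersion.
Strict inequalities and cyclic orders are stable.
So such a configuration belongs to $Z$ exactly if $\min_{j\in U}q_j=0$, which proves (i).

By \eqref{eq:dimU} and \eqref{eq:chart}, $Z$ is a topological manifold of dimension $\delta(\Gamma)$.
By Lemma~\ref{lem:arc}, each realization of $\Gamma$ has exactly one preimage, given by the end point of the arc.
A continuous bijection between manifolds of equal dimension is a homeomorphism, by invariance of domain.
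\end{proof}

If $\varphi$ is a hexagon, then $J$ has one element and $Z=\cR(\Gamma_J)$.
The new vertex is joined to three alternate vertices of $\varphi$, and it can have either color.
We call the two resulting types the \emph{completions} of the hexagon, and say that they are related by a \emph{flip}.
The six quadrilaterals of the two completions are the faces of a 3-cube.

\begin{proposition}\label{prop:flip}
Completing a hexagon, and hence performing a flip, preserves $\delta$ and the homeomorphism type of the realization space.
\end{proposition}
\begin{proof}
This is \eqref{eq:dimU} and Proposition~\ref{prop:tiles}~(ii) for $k=3$.
\end{proof}

\begin{remark}
This is our counterpart of the completion of a cube in \cite[Section~3]{AT26}.
The polar hyperplanes of three lifted points meet in a line, and we intersect this line with the quadric of spheres of radius $1/\sqrt2$.
Lemma~\ref{lem:arc} shows that the intersection is real, and selects a point that respects all inequalities.
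A related operation on ball polyhedra is the ball truncation in \cite{KMP10}.
Moving a point until a new contact appears also resembles the origami reconstruction step in \cite{Gal24}.
\end{remark}

\subsection{Larger faces}

For $k\geq4$ the space $Z$ has several pieces.
To assemble them we use the half-space recognition theorem of Cantrell and Stallings \cite{CKS12}:
a topological manifold of dimension $d\ge4$, whose interior is a $d$-cell and whose boundary is a $(d-1)$-cell, is homeomorphic to a closed half-space.

\begin{lemma}\label{lem:glue}
Let $Y$ be a semialgebraic set that is a topological $d$-manifold.
Suppose that $Y$ is the disjoint union of two open $d$-cells $Y_-,Y_+$ and a $(d-1)$-cell $Y_0$.
Suppose also that near each point of $Y_0$ there is a chart in which $Y_-,Y_0,Y_+$ are given by the sign of the last coordinate.
Then $Y$ is a $d$-cell.
\end{lemma}
\begin{proof}
The sets $Y_\pm\cup Y_0$ are manifolds with boundary $Y_0$.
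For $d\ge4$ they are half-spaces, and their union is a cell.

In every dimension, both manifolds and their common collared boundary are contractible, so $Y$ is contractible.
This settles $d\le2$.
For $d=3$, the conic structure of semialgebraic sets at infinity shows that $Y$ is the interior of a compact 3-manifold.
This manifold is contractible, so it is a ball by the Poincar\'e theorem.
\end{proof}

\begin{proposition}\label{prop:assemble}
If $\cR(\Gamma_U)$ is a $\delta(\Gamma_U)$-cell for all $\emptyset\neq U\subset J$, then $\cR(\Gamma)$ is a $\delta(\Gamma)$-cell.
\end{proposition}
\begin{proof}
For disjoint $I,T\subset J$ with $T\ne\emptyset$, let
\[
W(I,T)\coloneqq\bigcup_{I\subsetneq U\subset I\cup T}\cR(\Gamma_U)\ \subset\ Z.
\]
In the chart \eqref{eq:chart} at one of its points, this set is given by $q_i=0$ for $i\in I$ and $\min_{i\in U\cap T}q_i=0$.
So it is a topological manifold of dimension $\delta(\Gamma)-|I|$, and it is semialgebraic.
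We show by induction on $|T|$ that it is a cell.

For $T=\{j\}$ it equals $\cR(\Gamma_{I\cup\{j\}})$.
Otherwise choose $j\in T$ and put $T'=T\setminus\{j\}$.
Then
\[
W(I,T)=W(I,\{j\})\ \sqcup\ W(I\cup\{j\},T')\ \sqcup\ W(I,T').
\]
All three sets are cells by induction.
The outer two are open in $W(I,T)$, since the index set $U$ can only decrease under small perturbations.

Near a point of the middle set put $\mu=\min_{i\in U\cap T'}q_i$.
We replace the coordinates $q_i$ with $i\in U\cap T'$ by $\mu$ and the differences $q_i-\mu$.
These differences range over the boundary of an orthant, which is a cell.
Independently of them, the pair $(q_j,\mu)$ ranges over the curve $\min(q_j,\mu)=0$, on which $q_j-\mu$ is a coordinate.
The three sets are those where this coordinate is negative, zero and positive.
Thus Lemma~\ref{lem:glue} applies.

Finally, $W(\emptyset,J)=Z\cong\cR(\Gamma)$.
\end{proof}

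\section{Octagons and the 4-cube}\label{sec:fourcube}

Let $\Gamma$ be a type with an octagonal face $\varphi=(u_0,\dots,u_7)$.
We may assume that the vertices with odd index belong to $V$.
We insert into $\varphi$ three vertices $y,w\in V$ and $z\in F$, such that the new faces are
\begin{equation}\label{eq:filling}
\begin{gathered}
(u_0,u_1,u_2,y),\qquad (y,u_2,u_3,z),\qquad (u_3,u_4,u_5,z),\\
(z,u_5,u_6,w),\qquad (u_6,u_7,u_0,w),\qquad (u_0,y,z,w).
\end{gathered}
\end{equation}
We call the resulting type $\Gamma''$ a \emph{filling} of the octagon.
Combinatorially, \eqref{eq:filling} is the rhombic tiling of a regular octagon, that is, a disk in the 4-cube with one face for each pair of directions.
We have $\delta(\Gamma'')=\delta(\Gamma)+1$.

\begin{proposition}\label{prop:octagon}
$\cR(\Gamma'')\cong\cR(\Gamma)\times\R$.
\end{proposition}
\begin{proof}
The vertex $w$ completes a hexagon.
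By Proposition~\ref{prop:flip}, we may delete it and consider the remaining type $\Gamma'$.
In $\Gamma'$ the neighbors of $y$ are $u_0,u_2,z$, and the neighbors of $z$ are $u_3,u_5,y$.

Fix a realization $b$ of $\Gamma$.
Let $y(r)$ and $z(s)$, with $r,s\in[0,1]$, parametrize with constant speed the closed arcs of the corners of $\varphi$ at $u_1=y(0)$ and $u_4=z(0)$.
Put
\[
\psi(r,s)\coloneqq|y(r)-z(s)|^2-1.
\]

\emph{The extensions of $b$ to $\Gamma'$ are the zeros of $\psi$ in $(0,1)^2$.}
Given an extension, delete $z$ and apply Lemma~\ref{lem:arc}~(ii).
This shows that $y$ lies on the first open arc, and in the same way $z$ lies on the second.
Conversely, a zero gives a unit binet with the incidences of $\Gamma'$, in which $y$ and $z$ are drawn in $\varphi$.
The five new edges form a tree with its four leaves on the boundary of $\varphi$, and such a tree has only one embedding in $\varphi$.

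\emph{At each of these zeros, $\partial_r\psi>0$ and $\partial_s\psi>0$.}
In the extended binet, consider the corner $(u_0,y,u_2)$ of the face $(u_0,u_1,u_2,y)$.
By Lemma~\ref{lem:arc}~(i), its arc ends at $u_1$.
This arc cannot contain the point $y(1)$, and $y(1)\ne u_1$.
So it leaves $y$ in the direction of decreasing $r$.
By \eqref{eq:direction}, the distance to $z$ has negative derivative in this direction.
Thus $\partial_r\psi>0$.
The corner $(u_3,z,u_5)$ gives $\partial_s\psi>0$.

\emph{The zeros project injectively onto an interval of values of $s$.}
Let $0<s<1$.
By the previous step, $\psi(\cdot,s)$ has at most one zero in $(0,1)$.
By the definition of the second arc, $\psi(0,s)<0$.
Hence there is a zero if and only if $\psi(r,s)>0$ for some $r\in(0,1)$.
This inequality persists when $s$ increases within $(0,1)$, again by the previous step.

\emph{The interval is not empty.}
Otherwise $\psi<0$ on the open square, and so $\psi(1,1)\le0$.
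Since $\varphi$ is not a quadrilateral, we have $y(1)\notin b(V)$ and $z(1)\notin b(F)$.
Adding both points to $b$ therefore gives a unit binet.
By Lemma~\ref{lem:arc}, both are drawn in $\varphi$, and each has at least three neighbors on $\varphi$.
Three edges from $y(1)$ to vertices with even index cut $\varphi$ into three sectors.
Each sector has at most two vertices with odd index on its boundary.
So none of them can contain $z(1)$, a contradiction.

Now let $b$ vary, and let $\ell$ be the length of the arc from $u_4$ to $z$.
The map $(b,y,z)\mapsto(b,\ell)$ is a continuous injection from $\cR(\Gamma')$ to $\cR(\Gamma)\times\R$.
These are manifolds of equal dimension, so it is a homeomorphism onto an open set $O$.
The fibers of $O$ over $\cR(\Gamma)$ are non-empty bounded intervals.
A partition of unity gives a continuous section $\ell_0$.
With respect to a product metric, let $\rho$ be the distance to the complement of $O$.
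Then
\[
(b,\ell)\longmapsto\Big(b,\ \int_{\ell_0(b)}^{\ell}\frac{d\lambda}{\rho(b,\lambda)}\Big)
\]
is continuous and strictly increasing on each fiber, and the integral diverges at both ends of the fiber.
It is a homeomorphism $O\to\cR(\Gamma)\times\R$.
\end{proof}

\section{Reduction of quadrangulations}\label{sec:reduction}

A \emph{quadrangulation} is a type whose faces are all quadrilaterals.
We call it \emph{minimal} if it is $K_{2,3}$ without symmetry, or if it is symmetric with $N=4$.
In the second case it is the graph of the cube, and its quotient by $\tau$ is $K_4$.

We need two results on closed curves in general position on $\Sp$ or $\RP^2$.
A \emph{triangle move} passes one side of a triangular region over the opposite crossing.
\begin{itemize}
\item
Every system of closed curves can be made minimally crossing by isotopies, triangle moves, and removals of regions with one or two corners \cite{dGS97}.
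Minimally crossing means that each curve, and each pair of curves, has the least number of crossings allowed by the homotopy classes.
\item
A \emph{simple pseudoline arrangement} in $\RP^2$ consists of simple non-contractible curves in general position, any two of which cross exactly once.
Any two such arrangements of the same size are related by triangle moves and a homeomorphism \cite{Rin56}; see also \cite[Section~6.4]{BLSWZ99}.
\end{itemize}

\begin{proposition}\label{prop:reduce}
Every quadrangulation $Q$ that is not minimal can be changed by flips into one that arises from another type by inserting a vertex of degree two into a quadrilateral, or by filling an octagon.
\end{proposition}
\begin{proof}
Recall that a graph on the sphere is 2-connected if every face is bounded by a cycle.
In the symmetric case, $d$ and $\tau d$ have different colors and are not adjacent.
So they share no face of $Q$, and the deletions at $d$ and $\tau d$ below affect different faces.

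Suppose that $d$ has degree two.
Its two faces have different vertices opposite to $d$, because $Q$ is not a cycle.
Deleting $d$ merges them into a quadrilateral.
The result is a type unless it is a 4-cycle.
This exception requires $Q=K_{2,3}$, since in a 4-cycle any two vertices of different colors are adjacent, which rules out the symmetric case.
So we are done as soon as a vertex of degree two appears.

Suppose that no vertex has degree two and that $d$ has degree three.
The vertices opposite to $d$ in its three faces are distinct, since otherwise a neighbor of $d$ would have degree two.
Deleting $d$ creates a hexagon bounded by a cycle.
Since $Q$ is not minimal, some quadrilateral remains, and the result is a type.
Thus we can flip at $d$.
A flip preserves $N$, so the new quadrangulation is not minimal either.

Join the midpoints of opposite sides in each face of $Q$.
This gives a connected system of closed curves on $\Sp$, and in the symmetric case we pass to its quotient in $\RP^2$.
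A vertex of degree $k$ corresponds to a region with $k$ corners, and a flip corresponds to a triangle move.
Follow the moves of \cite{dGS97} until a vertex of degree two appears.
Up to that moment only triangle moves are available, and all of them are flips.

If this moment never comes, we reach a minimally crossing system that is still connected and still has crossings.
A contractible curve in such a system would have no crossing at all.
So we are in $\RP^2$, and the system is a simple arrangement of $k\ge2$ pseudolines.
A path in $Q$ from $d$ to $\tau d$ has odd length, and its projection crosses each pseudoline an odd number of times.
Hence $k$ is odd.
For $k=3$ there are four regions and $Q$ is minimal, so $k\ge5$.

Simple arrangements of this size have no region with two corners.
By \cite{Rin56}, further flips lead to an arrangement of straight lines, four of which have their six crossings in a small disk that the other lines avoid.
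In this disk the four lines enclose two triangles and one quadrilateral.
These correspond to $y,w$ and $z$ in \eqref{eq:filling}, and the six crossings correspond to the six faces listed there.
The eight surrounding regions are distinct on $\Sp$, since the four great circles separate them from each other.
Delete $y,z,w$ and their antipodes.
Every face of the result is bounded by a cycle, and quadrilaterals remain because $k\geq5$.
So the result is a type, from which $Q$ arises by filling an octagon.
\end{proof}

We now have all the steps of the induction.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\varepsilon(\Gamma)\ge0$ be the sum of $k-2$ over the faces of $\Gamma$, or over their orbits in the symmetric case, where $2k$ is the length of the face.
Euler's formula gives $\delta(\Gamma)\ge0$.
We use lexicographic induction on $(\delta,\varepsilon)$.

Suppose that $\Gamma$ is a minimal quadrangulation.
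A realization of $K_{2,3}$ is a triangle with circumradius less than one, together with the two points at distance one from its vertices.
It is determined up to isometry by the angles and the circumradius, so $\cR(\Gamma)$ is a 3-cell.
The only realization of the symmetric cube is the regular tetrahedron, so in this case $\cR(\Gamma)$ is a 0-cell.
Both graphs have only one embedding in the sphere, and both dimensions equal $\delta(\Gamma)$.

Suppose that $\Gamma$ is any other quadrangulation.
By Propositions~\ref{prop:reduce}, \ref{prop:flip}, \ref{prop:two} and~\ref{prop:octagon}, we have $\cR(\Gamma)\cong\cR(\Gamma_0)\times\R$ for a type $\Gamma_0$ with $\delta(\Gamma_0)=\delta(\Gamma)-1$.
The induction hypothesis applies to $\Gamma_0$.

Finally, suppose that $\Gamma$ has a face with at least six vertices.
The types $\Gamma_U$ of Section~\ref{sec:threecube} satisfy $\delta(\Gamma_U)\le\delta(\Gamma)$ and $\varepsilon(\Gamma_U)=\varepsilon(\Gamma)-|U|$.
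The induction hypothesis applies to all of them, and Proposition~\ref{prop:assemble} gives the claim.
\end{proof}

\section{Ball polyhedra, Reuleaux polyhedra and diameter graphs}\label{sec:polyhedra}

It remains to translate Theorem~\ref{th:main} back to polyhedra.
Let $G$ be a 2-connected map with vertex set $V$ and face set $F$, where $|F|\ge3$.
Its \emph{double graph} $\Gamma$ joins each face to the vertices on its boundary.
It is a quadrangulation with one face for each edge of $G$.
We recover $G$ by drawing in each face of $\Gamma$ the diagonal between the two elements of $V$.

\begin{proposition}\label{prop:skeleton}
The realizations of $\Gamma$ are exactly the systems of vertices and centers of ball polyhedra with skeleton $G$.
Here vertices of degree two are marked points on edges.
\end{proposition}
\begin{proof}
Let $b$ realize $\Gamma$.
The sphere is covered by the polygons and by one region $\Omega$ as in \eqref{eq:omega} for each face of $\Gamma$.
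The map $g:\Sp\to\partial B$ is onto, and we computed it in \eqref{eq:support} and in the proof of Lemma~\ref{lem:arc}.
It follows that the points of $B$ on at least two spheres are the points of $b(V)$ and the points of the arcs $g(\Sigma)$.
Each of these arcs lies on exactly two spheres and joins the ends of the corresponding edge of $G$.
Different arcs are disjoint, since all normals at a point of $g(\Sigma)$ belong to $\Sigma$.

The face $B\cap S(f)$ is the translate by $f$ of the union of $P(f)$ with the closures of the adjacent regions $L_f$.
This is a disk, bounded by the arcs of the faces of $\Gamma$ around $f$ in their cyclic order.
So no ball is redundant, and the skeleton is $G$.

Conversely, the vertices and centers of a ball polyhedron with skeleton $G$ form a unit binet whose incidence graph is $\Gamma$ as an abstract graph.
By Euler's formula, its Gauss drawing is a quadrangulation as well.
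By the first part, this drawing is the double graph of the skeleton, that is, it equals $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ball}]
The double graph has $e+2$ vertices and $2e$ edges, so $\delta(\Gamma)=e$.
Apply Proposition~\ref{prop:skeleton} and Theorem~\ref{th:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:reuleaux}]
A fixed-point-free involution of the sphere is conjugate to the antipodal map.
So $\tau$ makes the double graph a symmetric type with $N=n$ and $M=2n-2$.
A symmetric realization is a set of $n$ points with $2n-2$ diameters, and the condition $b\circ\tau=b$ says that each vertex $v$ is the center of the face $\tau v$.
By Proposition~\ref{prop:skeleton}, these realizations are exactly the Reuleaux polyhedra with skeleton $(G,\tau)$.
Theorem~\ref{th:main} applies with $\delta=n-4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:diameter}]
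Let $V$ and $F$ be two copies of the vertex set of $H$, exchanged by $\tau$.
A diameter realization is a unit binet with $b\circ\tau=b$ whose incidence graph is the double cover of $H$.
Since $P(\tau d)=-P(d)$, its Gauss drawing is a symmetric type.

A cycle in the quotient of a symmetric type is non-contractible exactly if it lifts to a path from some $d$ to $\tau d$, that is, exactly if it is odd.
Conversely, a parity embedding lifts to a symmetric embedding of the double cover.
On both surfaces an embedding is determined by its facial walks, so symmetric types and parity embeddings correspond bijectively.
The type of a realization is locally constant, and each type contributes one cell of dimension $3n-m-6$ by Theorem~\ref{th:main}.
\end{proof}

We close with two questions that our proof leaves open.

\begin{question}
An octagon has eight fillings, and flips connect them in a cycle.
Going once around this cycle gives a homeomorphism of the interval in Proposition~\ref{prop:octagon}.
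What is this homeomorphism?
Four-dimensional consistency in the sense of \cite{AT26} would mean that it is the identity, which we have neither used nor claimed.
\end{question}

\begin{question}
Do Theorems~\ref{th:ball} and~\ref{th:reuleaux} hold in hyperbolic and spherical space?
For balls of radius $\pi/2$ in the 3-sphere and 3-connected skeletons, the second theorem would describe the realization spaces of self-dual polyhedral cones in $\R^4$.
\end{question}

\end{document}
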